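\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{framed, float}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\br}{br}

\title{The Cost of Determinism in Compression with Uncertain Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender holds a prior $P$ over $N$ messages and a message drawn from it, and a receiver holds a nearby prior $Q$. With shared randomness, the number of bits needed to transmit the message does not depend on $N$. Haramaty and Sudan asked whether deterministic schemes can also avoid this dependence. We take ``nearby'' to mean that the R\'enyi divergences $D_\alpha(P\|Q)$ and $D_\beta(Q\|P)$ are bounded, and show that the answer is no for every pair of orders $\alpha,\beta\in[1,\infty]$ other than $\alpha=\beta=\infty$. Let $L(N)$ be the optimal encoding length when the entropy and the divergences are bounded by constants, and the sender may drop a small constant fraction of the messages.
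\begin{itemize}
\item For priors which are close in Kullback--Leibler divergence in both directions, $\log^* L(N)=\frac12\log^* N\pm O(1)$. If exactly one of the two orders is $1$, the constant is $\frac13$. Interaction and private coins change neither constant.
\item If both orders exceed $1$ and at least one is finite, $L(N)$ is at least exponential and at most doubly exponential in $\log^* N$.
\end{itemize}
The lower bounds come from a two-player game which builds the tails of the priors. The excluded pair $\alpha=\beta=\infty$ is the one for which Haramaty and Sudan stated their question, and we do not resolve that case.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Classical source coding assumes that both ends of a channel use the same distribution over messages. Juba, Kalai, Khanna and Sudan~\cite{JKKS11} removed this assumption. In their model, Alice knows a prior $P$ over $[N]=\{1,\dots,N\}$ and a message $m\sim P$, Bob knows a prior $Q$, and each knows only that the other's prior is close to their own. Alice sends one string, from which Bob must recover $m$. The model describes, for instance, two parties who estimated message frequencies from different data.

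With shared randomness the problem is well understood. If $P$ and $Q$ agree on every message up to a factor $2^\Delta$, then $H(P)+2\Delta+O(1)$ bits suffice~\cite{JKKS11}, and this is nearly optimal~\cite{BJ19}. The bound does not involve $N$, because Alice only has to send a short random hash of $m$. In contrast, the length of every known deterministic scheme grows with $N$, although very slowly~\cite{HS16,G17}. This led Haramaty and Sudan~\cite{HS16} to the following question, raised again in~\cite{G17,BJ19}:
\begin{quote}
Can a message be compressed deterministically, under uncertain priors, to a length which does not depend on the size of the universe?
\end{quote}
Agreement up to a factor $2^\Delta$ says that the two R\'enyi divergences $D_\infty(P\|Q)$ and $D_\infty(Q\|P)$ are at most $\Delta$. We study the question on the whole scale of orders from $1$ (the Kullback--Leibler divergence) to $\infty$, allowing a different order in each direction. Shared randomness gives a length independent of $N$ throughout this range (Remark~\ref{rem:public}). Without it, we obtain the following.
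\begin{itemize}
\item The answer is negative as soon as \emph{either one} of the two divergences has a finite order, however large.
\item When one or both are Kullback--Leibler divergences, the optimal length is a tower of twos, and we determine its height up to an additive constant.
\item The dependence on $N$ remains if the parties may interact and toss private coins.
\end{itemize}
Our argument does not cover the original formulation, in which both orders are infinite. We explain where it stops in Subsection~\ref{subsec:contrib}.

\subsection{Related Work}

\paragraph{Compression with Uncertain Priors.} For priors which agree up to a factor $2^\Delta$, Haramaty and Sudan~\cite{HS16} gave an error-free deterministic scheme of length $O(H(P)+\Delta+\log\log N)$. They also gave a scheme of length $2^{O(H(P)/\eps+\Delta\log^*N)}$ which drops the message with probability $\eps$. Canonne, Guruswami, Meka and Sudan~\cite{CGMS17} showed that imperfectly shared randomness is enough to remove the dependence on $N$. The Kullback--Leibler divergence governs the overhead when the parties have both shared randomness and interaction~\cite{BR14}; see the discussion in~\cite[Section~1.1]{BJ19}.

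\paragraph{Coloring Chains.} Deterministic schemes correspond to colorings of graphs whose vertices are nested sequences of sets. Such graphs go back to Erd\H{o}s et al.~\cite{EFHKRS86}. Haramaty and Sudan color them with ideas of Cole and Vishkin~\cite{CV86} and Linial~\cite{L92}, and Golowich~\cite{G17} showed that each additional set in the sequence saves two logarithms. Both~\cite{HS16} and~\cite{G17} also prove lower bounds. These apply to encoders which inspect only the few most likely messages of $P$, and they become trivial once the encoder inspects about $\log^*N$ nested sets. We know of no published lower bound growing with $N$, for unrestricted encoders, under any of the notions of closeness considered here.

\paragraph{Games and Colorings.} Marks~\cite{M16} proved lower bounds on Borel chromatic numbers of trees by associating a game with each color. His method has two steps: merge the strategies of one player over all colors, and then play two strategies of the other player against each other. Brandt et al.~\cite{BCGGRV21} adapted it to distributed algorithms. Our lower bound uses the same two steps. In our game the moves are sets of messages subject to a size budget, and the game starts from a vertex of a shift graph~\cite{EH68,L92}.

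\subsection{Compression with Uncertain Priors}\label{subsec:model}

Logarithms are to base $2$, and $\exp^{(i)}$ is the map $x\mapsto 2^x$ iterated $i$ times. We write $\tow(i)=\exp^{(i)}(1)$, and $\log^*x$ is the least integer $i\ge0$ with $x\le\tow(i)$. The R\'enyi divergences of orders $1$, $\gamma\in(1,\infty)$ and $\infty$ are
\[
D_1(P\|Q)=\sum_z P(z)\log\frac{P(z)}{Q(z)},\qquad
D_\gamma(P\|Q)=\frac{1}{\gamma-1}\log\sum_z\frac{P(z)^\gamma}{Q(z)^{\gamma-1}},\qquad
D_\infty(P\|Q)=\max_z\log\frac{P(z)}{Q(z)},
\]
where $z$ ranges over the support of $P$.

\begin{definition}[Deterministic Schemes]\label{def:scheme}
Fix orders $\alpha,\beta\in[1,\infty]$, a distance $\Delta>0$, an entropy bound $h>0$, and $\eps\in[0,1)$. An ordered pair $(P,Q)$ of distributions over $[N]$ is \emph{close} if
\[ D_\alpha(P\|Q)\le\Delta\qquad\text{and}\qquad D_\beta(Q\|P)\le\Delta. \]
A \emph{scheme} consists of an encoder $\Enc(P,m)\in\{0,1\}^*\cup\{\bot\}$ and a decoder $\Dec(Q,\cdot)$ which satisfy the following for every $P$ of entropy $H(P)\le h$:
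\begin{itemize}
\item \textbf{Correctness}: If $(P,Q)$ is close, $P(m)>0$ and $\Enc(P,m)\ne\bot$, then $\Dec(Q,\Enc(P,m))=m$.
\item \textbf{Few Dropped Messages}: $\Pr_{m\sim P}[\Enc(P,m)=\bot]\le\eps$.
\end{itemize}
The \emph{length} of the scheme is the supremum over such $P$ of $\mathbb{E}_{m\sim P}|\Enc(P,m)|$, where $|\bot|=0$. We let $L(N)$ be the infimum of the lengths of all schemes.
\end{definition}

For $\alpha=\beta=\infty$ this is the model of~\cite{HS16}, restricted to sources of entropy at most $h$. Throughout, $N\ge2$ grows and all other parameters are constants, on which the $O(\cdot)$ notation may depend. Two quantities determine the bounds. The first is
\[ e=\mathbf{1}\{\alpha=1\}+\mathbf{1}\{\beta=1\}, \]
the number of Kullback--Leibler constraints. The second is the conjugate exponent $\kappa_\gamma=\gamma/(\gamma-1)$ of an order $\gamma>1$, with $\kappa_\infty=1$.

\paragraph{The Encoder Sees the Whole Prior.} Close priors have the same support, and closeness constrains even their least likely messages. An encoder may therefore use the far tail of $P$ as information which it approximately shares with Bob. The schemes of~\cite{HS16,G17} do this, and a lower bound has to account for every such use.

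\subsection{Our Contributions}\label{subsec:contrib}

\paragraph{Kullback--Leibler Divergence.} Our main result gives matching upper and lower bounds on $\log^*L(N)$ when at least one of the orders is $1$.

\begin{theorem}[Kullback--Leibler Closeness]\label{thm:kl}
Suppose $e\in\{1,2\}$. For all $\Delta,h>0$ there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$,
\[ \log^*L(N)=\frac{e}{e+2}\cdot\log^*N\pm O(1). \]
\end{theorem}

Thus, when both Kullback--Leibler divergences are bounded, the optimal length is a tower of half the height of $N$. This grows more slowly than any fixed iterate of the logarithm, and faster than any fixed number of exponentials applied to $\log^*N$. In particular, the $2^{O(\log^*N)}$ bound of~\cite{HS16} has no analogue for this divergence.

\paragraph{Higher Orders.} For larger orders the dependence on $N$ is milder, but it does not disappear.

\begin{theorem}[R\'enyi Closeness]\label{thm:renyi}
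Suppose $\alpha,\beta\in(1,\infty]$ are not both infinite, and let $\kappa=\sqrt{\kappa_\alpha\kappa_\beta}>1$. For all $\Delta,h>0$ and $\lambda\in(1,\kappa)$ there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$ and all large $N$,
\[ \lambda^{\log^*N}\le L(N)\le 2^{O(\kappa^{\log^*N})}. \]
\end{theorem}

In both theorems the lower bound also holds for $\eps=0$, and the upper bound holds for every $\eps>0$. The lower bounds hold for arbitrarily small $\Delta$ and $h$.

\paragraph{Application to Private-Coin Protocols.} Consider now an interactive protocol with private coins, which exchanges at most $L$ bits in every execution and ends with Bob producing an output. We say it has \emph{error} $\eps$ if, for every close pair $(P,Q)$ with $H(P)\le h$, Bob outputs $m$ with probability at least $1-\eps$ over $m\sim P$ and the coins.

\begin{theorem}[Interaction and Private Coins]\label{thm:private}
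Suppose $(\alpha,\beta)\ne(\infty,\infty)$. For all $\Delta,h>0$ there is $\eps_0>0$ such that every protocol with error $\eps_0$ has $L=\Omega(\log^*N)$. If $e\ge1$, it has $\log^*L\ge\frac{e}{e+2}\log^*N-O(1)$.
\end{theorem}

For $e\ge1$ this is tight, since the scheme behind Theorem~\ref{thm:kl} meets its length bound in the worst case.

\paragraph{Open Problems.} Two questions remain.
\begin{itemize}
\item \textbf{Both Orders Infinite.} To defeat an encoder with $q$ codewords, we use priors whose tails contain up to $q^j$ messages at the $j$-th level. If $\alpha=\beta=\infty$, probabilities can fall by a factor of only $2^{2\Delta}$ per level, so such a tail has unbounded mass once $q\ge2^{2\Delta}$. Is $L(N)$ bounded in this case?
\item \textbf{The Gap in Theorem~\ref{thm:renyi}.} Is $L(N)$ singly or doubly exponential in $\log^*N$?
\end{itemize}

\subsection{Technical Overview}

We describe the case $\alpha=\beta=1$. A message with probability $2^{-a}$ under one of two close priors has probability at least $2^{-O(2^a)}$ under the other. Passing from one prior to the other thus costs one exponential.

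\paragraph{The Scheme.} Thresholding $P$ and $Q$ alternately gives a chain $S_0\subseteq S_1\subseteq\dots\subseteq S_r$ with $m\in S_0$, where Alice knows the even sets and Bob knows the odd sets. The last set has size at most $\tow(r+O(1))$. Each link of the chain lets the parties replace messages by the positions at which they first differ, which takes the logarithm of the universe size. The cost is polynomial in $|S_r|$, plus about $\tow(\log^*N-r)$ for what is left of the universe. The two terms balance at $r=\frac12\log^*N$.

\paragraph{Shift Graphs, and Why They Are Not Enough.} Fix an encoder which uses $q$ codewords on likely messages. Given a tuple $x_{-k}<\dots<x_k$, consider a prior under which the probability of $x_i$ decays rapidly with $|i|$, and color the tuple by the codeword of $x_0$. If $N>\exp^{(2k)}(q)$, some tuple has the same color as one of its shifts $(x_{-k+1},\dots,x_{k+1})$. This is the argument of~\cite{HS16} for restricted encoders. It gives no contradiction here, since the two priors need not have a common receiver: the first must give substantial probability to $x_{k+1}$, which was not known when the tuple was colored. Adding $x_{k+1}$ afterwards changes the prior, and may change the codeword.

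\paragraph{Building the Tail by a Game.} We attach to each tuple a \emph{strategy} for building a tail, in place of a fixed tail. In round $j$, a Spoiler demands $q^{j-1}$ messages, and a Builder chooses $q^j$ messages, including the demanded ones, to form level $j$ of the tail. Builder can force some particular codeword. Otherwise Spoiler could avoid each of the $q$ codewords, and Builder's budget is large enough to obey all $q$ Spoilers at once. We color the tuple by a codeword that Builder can force. Given a tuple and a shift of the same color, we run their two Builders side by side, and pass each move of one to the other as its next demand. The resulting priors have the same codeword, and their levels differ by at most one on \emph{every} message.

\paragraph{Paying for the Tail.} The tail grows by a factor $q$ per level, but it starts only at level $k$. Two senders with a common receiver are two steps apart, so the probabilities at level $k$ can be as small as $1/\tow(2k)$. The tail is therefore harmless once $2k\ge\log^*q+O(1)$. The shift graph requires $\log^*N\ge2k+\log^*q+O(1)$. Together these rule out $q$ unless $\log^*q\ge\frac12\log^*N-O(1)$.

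\section{A Deterministic Scheme}\label{sec:upper}

This section proves the upper bounds of Theorems~\ref{thm:kl} and~\ref{thm:renyi}. Fix $\eps>0$, and define
\[ \psi_1(a)=(\Delta+1)2^a\qquad\text{and}\qquad\psi_\gamma(a)=\kappa_\gamma a+\Delta\quad\text{for }\gamma\in(1,\infty]. \]
The scheme uses the increasing sequence of thresholds
\[ u_0=\max\{1,h/\eps\},\qquad u_{s+1}=\begin{cases}\psi_\alpha(u_s)&s\text{ even},\\ \psi_\beta(u_s)&s\text{ odd},\end{cases} \]
and the universe sizes $N_0=N$ and $N_{i+1}=\max\{2,\lceil\log N_i\rceil\}$.

\begin{lemma}\label{lem:scheme}
For every even $r\ge2$ there is a scheme in which every codeword has at most $N_r+2rw^2$ bits, where $w=\lceil2^{u_r}\rceil$.
\end{lemma}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:kl} and~\ref{thm:renyi} assuming Lemma~\ref{lem:scheme}]
Let $\ell=\log^*N$. By induction, $N_i\le\tow(\max\{1,\ell-i\})$.

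Suppose $e\ge1$. Choose a constant $c\ge2$ such that, on $[1,\infty)$, the function $f(a)=2^{ca}$ is at least $\psi_1$ if $e=2$, and at least $\psi_\beta\circ\psi_\alpha$ if $e=1$. For even $r$, the number $u_r$ is at most the result of applying $f$ to $u_0$ a total of $er/2$ times. Since $2c\cdot f(a)\le2^{2ca}$ for $a\ge1$,
\[ u_r\le\exp^{(er/2)}(2cu_0)\le\tow(er/2+O(1)). \]
Take $r=2\lceil\ell/(e+2)\rceil$. Both $er/2$ and $\ell-r$ are then at most $\frac{e}{e+2}\ell+2$, so $\log^*(N_r+2rw^2)\le\frac{e}{e+2}\ell+O(1)$.

In the setting of Theorem~\ref{thm:renyi}, we have $u_{s+2}=\kappa^2u_s+O(1)$ with $\kappa>1$, so $u_r=O(\kappa^r)$. Take the even $r\in\{\ell,\ell+1\}$. Then $N_r=2$ and the length is $2^{O(\kappa^\ell)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:scheme}}

Closeness enters only through the following claim.

\begin{claim}\label{cl:heavy}
If $D_\gamma(P\|Q)\le\Delta$ and $P(z)\ge2^{-a}$, then $Q(z)\ge2^{-\psi_\gamma(a)}$.
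\end{claim}
\begin{proof}
For $\gamma=\infty$ this is the definition. For $1<\gamma<\infty$, keeping a single term of the sum gives $P(z)^\gamma/Q(z)^{\gamma-1}\le2^{(\gamma-1)\Delta}$, that is, $Q(z)\ge2^{-\Delta}P(z)^{\kappa_\gamma}$. For $\gamma=1$, apply the log-sum inequality to the messages other than $z$:
\[ \Delta\ge P(z)\log\frac{P(z)}{Q(z)}+(1-P(z))\log\frac{1-P(z)}{1-Q(z)}\ge P(z)\log\frac1{Q(z)}-1. \]
The last step uses that the binary entropy is at most $1$. Hence $\log(1/Q(z))\le(\Delta+1)2^a$.
\end{proof}

For a close pair $(P,Q)$ and $0\le s\le r$, let
\[ S_s=\{z:P(z)\ge2^{-u_s}\}\quad(s\text{ even}),\qquad S_s=\{z:Q(z)\ge2^{-u_s}\}\quad(s\text{ odd}). \]
By Claim~\ref{cl:heavy}, $S_0\subseteq S_1\subseteq\dots\subseteq S_r$. Each of these sets has at most $w$ elements.

We view the elements of $[N_i]$ as distinct binary strings of length $N_{i+1}$, and write $x|_J$ for the restriction of a string $x$ to a set of positions $J$. For $S\subseteq[N_i]$, let $\br(S)\subseteq[N_{i+1}]$ be the set of positions at which some two distinct strings of $S$ first differ. These are the ``distinguishing bits'' of Fredman and Willard~\cite{FW93}; compare also~\cite{CV86}. The map $\br$ is monotone under inclusion, and $x\mapsto x|_{\br(S)}$ is injective on $S$. Moreover $|\br(S)|\le|S|$, because each position of $\br(S)$ comes from a branching node of the binary trie of $S$. Writing $\br^i$ for $i$ applications of $\br$, define subsets of $[N_i]$ by
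\[ T_0=\{m\},\qquad T_i=\br^i(S_i)\quad(1\le i\le r),\qquad C_i=\br^i(S_{i+1})\quad(0\le i<r). \]
If $m\in S_0$, then for all $0\le i<r$,
\begin{equation}\label{eq:nest}
T_i\subseteq C_i\qquad\text{and}\qquad T_{i+1}=\br(C_i).
\end{equation}
For even $i$, Alice can compute $T_i$ and $C_{i+1}$, while Bob can compute $C_i$ and $T_{i+1}$. The scheme is given in Figure~\ref{fig:scheme}.

\begin{figure}[H]
\begin{framed}
\noindent\textbf{Encoder} $\Enc(P,m)$. If $m\notin S_0$, output $\bot$. Otherwise:
\begin{enumerate}
\item Write the indicator vector of $T_r\subseteq[N_r]$.
\item For $i=r-2,r-4,\dots,0$, write $|T_i|$ and $|C_{i+1}|$, followed by a table with one row for each $j\in C_{i+1}$. The row consists of the \emph{tag} $j|_{T_{i+2}}$ and the $j$-th bit of every $x\in T_i$, listed in increasing order of $x$.
\end{enumerate}
\textbf{Decoder} $\Dec(Q,\cdot)$. Read $T_r$. For $i=r-2,r-4,\dots,0$, obtain $T_i$ from $T_{i+2}$ as follows:
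\begin{enumerate}
\item For each $j\in T_{i+1}$, find the row of the $i$-th table with tag $j|_{T_{i+2}}$. These rows spell out $x|_{T_{i+1}}$ for every $x\in T_i$.
\item For each of these $|T_i|$ restrictions, find the element of $C_i$ which has it.
\end{enumerate}
Output the element of $T_0$.
\end{framed}
\caption{The scheme of Lemma~\ref{lem:scheme}.}\label{fig:scheme}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
A message is dropped only if $\log(1/P(m))>h/\eps$. By Markov's inequality this has probability at most $\eps$.

For correctness, suppose Bob has recovered $T_{i+2}$. He then knows the length of the tags and can parse the $i$-th table. By~\eqref{eq:nest}, $T_{i+2}=\br(C_{i+1})$, so the rows have distinct tags, and $T_{i+1}\subseteq C_{i+1}$, so every $j\in T_{i+1}$ has a row. Hence the first step gives the correct restrictions. Again by~\eqref{eq:nest}, $T_i\subseteq C_i$ and restriction to $T_{i+1}=\br(C_i)$ is injective on $C_i$. Hence the second step recovers $T_i$.

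Each of the $r/2$ tables has at most $w$ rows of at most $2w$ bits, and a header of $2\lceil\log(w+1)\rceil\le2w^2$ bits. The total length is at most $N_r+2rw^2$.
\end{proof}

\begin{remark}[Shared Randomness]\label{rem:public}
Define the thresholds with $\eps/2$ in place of $\eps$. Alice sends a shared random hash of $m$ with $\lceil u_2+\log(2/\eps)\rceil$ bits, and drops $m$ if $m\notin S_0$ or if another element of $S_2$ has the same hash. Bob outputs the unique element of $S_1$ with that hash. This is the hashing idea of~\cite{JKKS11}. It drops the message with probability at most $\eps$ and uses $O(1)$ bits, for all $\alpha,\beta\in[1,\infty]$.
\end{remark}

\section{Lower Bound for Deterministic Schemes}\label{sec:lower}

In this section, $(\alpha,\beta)\ne(\infty,\infty)$ and $\Delta,h>0$ are fixed. We only use the following consequence of having a short scheme.

\begin{definition}[Labelings]
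Let $p>0$, and let $q\ge2$ be an integer. A \emph{$(p,q)$-labeling} assigns a label in $[q]$ to each pair $(P,m)$ with $H(P)\le h$ and $P(m)=p$. It must give different labels to $(P,m)$ and $(P',m')$ whenever $m\ne m'$ and there is a $Q$ such that $(P,Q)$ and $(P',Q)$ are both close.
\end{definition}

Fix a slack parameter $\theta\in(0,1/2]$, and let $\lambda_\gamma=(\gamma-\theta)/(\gamma-1)$ for $1<\gamma<\infty$ and $\lambda_\infty=1$. Define
\[ \varphi_1(a)=2^{a/2}\qquad\text{and}\qquad\varphi_\gamma(a)=\lambda_\gamma a\quad\text{for }\gamma\in(1,\infty], \]
and let
\[ a_0=8,\qquad a_{s+1}=\begin{cases}\varphi_\alpha(a_s)&s\text{ even},\\ \varphi_\beta(a_s)&s\text{ odd}.\end{cases} \]
For $a\ge8$ we have $\varphi_\gamma(a)\ge a$ for every $\gamma$, and $\varphi_1(a)\ge2a$. Also, $\lambda_\gamma>1$ for $1<\gamma<\infty$. The sequence $(a_s)$ is therefore non-decreasing, and since one of the orders is finite, there is a constant $\nu>1$ with
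\begin{equation}\label{eq:nu}
a_{s+2}\ge\nu a_s\qquad\text{for all }s\ge0.
\end{equation}
The main technical lemma is the following.

\begin{lemma}\label{lem:main}
There are constants $p\in(0,1)$ and $K\ge1$, depending only on $\alpha,\beta,\Delta,h,\theta$, with the following property. If a $(p,q)$-labeling exists over $[N]$, and the integer $k\ge1$ satisfies $a_{2k}\ge K\log q$, then
\[ \log^*N\le2k+\log^*q+1. \]
\end{lemma}

\begin{corollary}\label{cor:labels}
Let $p$ be as in Lemma~\ref{lem:main}, and suppose a $(p,q)$-labeling exists over $[N]$.
\begin{itemize}
\item[(i)] If $e\ge1$, then $\log^*q\ge\frac{e}{e+2}\log^*N-O(1)$.
\item[(ii)] If $e=0$, then $\log^*N\le\log_\mu\log q+\log^*q+O(1)$, where $\mu=\sqrt{\lambda_\alpha\lambda_\beta}>1$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), note that $\varphi_1(a)/4\ge2^{a/4}$ for $a\ge8$. Among the first $2k$ steps of the recurrence, $ek$ apply $\varphi_1$ and the others do not decrease $a_s$. Hence $a_{2k}\ge\tow(ek)$, and Lemma~\ref{lem:main} applies with some $k\le\frac1e\log^*q+O(1)$. It gives $\log^*N\le(1+\frac2e)\log^*q+O(1)$. For (ii), we have $a_{2k}=8\mu^{2k}$, so the lemma applies with some $k$ satisfying $2k\le\log_\mu\log q+O(1)$.
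\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:kl} and~\ref{thm:renyi} assuming Lemma~\ref{lem:main}]
For Theorem~\ref{thm:kl}, take $\theta=1/2$. For Theorem~\ref{thm:renyi}, note that $\mu\to\kappa$ as $\theta\to0$, and take $\theta$ small enough that $\mu>\lambda$. Let $\eps_0=p/3$, and consider a scheme of length $L$ with $\eps\le\eps_0$.

If $H(P)\le h$ and $P(m)=p$, then $m$ is not dropped, since $p>\eps$, and its codeword has at most $L/p$ bits. There are fewer than $q=2^{\lfloor L/p\rfloor+1}$ such strings. By correctness, labeling $(P,m)$ by $\Enc(P,m)$ gives a $(p,q)$-labeling.

If $e\ge1$, the bound follows from Corollary~\ref{cor:labels}(i) and $\log^*q\le\log^*L+O(1)$. If $e=0$, let $\ell=\log^*N$ and suppose $L<\lambda^\ell$. Corollary~\ref{cor:labels}(ii) then gives $\ell\le\ell\log_\mu\lambda+\log^*\ell+O(1)$. This is false for large $\ell$, because $\log_\mu\lambda<1$.
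\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

The hard priors are indexed by functions which assign a depth to each message. Deeper messages will be less likely.

\begin{definition}[Depth Functions]
For integers $n,k\ge1$ and $q\ge2$, let $\calD(n,k,q)$ be the set of functions $d\colon[n]\to\Z_{\ge0}$ such that
\[ |d^{-1}(0)|=1,\qquad|d^{-1}(t)|\le2\quad(1\le t\le k),\qquad|d^{-1}(k+j)|\le q^j\quad(j\ge1). \]
The element of depth $0$ is the \emph{root} of $d$. Two depth functions $d,d'$ are \emph{adjacent} if their roots differ and $|d(z)-d'(z)|\le1$ for all $z\in[n]$.
\end{definition}

Lemma~\ref{lem:main} follows from one combinatorial and one analytic statement, which are proved in the next two subsections.

\begin{lemma}\label{lem:game}
If $n>\exp^{(2k)}(q)$, then every coloring $\chi\colon\calD(n,k,q)\to[q]$ gives the same color to two adjacent depth functions.
\end{lemma}

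\begin{lemma}\label{lem:priors}
There are constants $p\in(0,1)$ and $K\ge1$, depending only on $\alpha,\beta,\Delta,h,\theta$, such that the following holds whenever $a_{2k}\ge K\log q$. To each $d\in\calD(N-1,k,q)$ one can assign a distribution $P_d$ over $[N]$ so that:
\begin{itemize}
\item $H(P_d)\le h$, and the root of $d$ has probability $p$ under $P_d$.
\item If $d$ and $d'$ are adjacent, there is a $Q$ such that $(P_d,Q)$ and $(P_{d'},Q)$ are both close.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main} assuming Lemmas~\ref{lem:game} and~\ref{lem:priors}]
Color each $d\in\calD(N-1,k,q)$ by the label of $(P_d,m)$, where $m$ is the root of $d$. By Lemma~\ref{lem:priors}, this is well defined and gives different colors to adjacent functions. By Lemma~\ref{lem:game}, $N-1\le\exp^{(2k)}(q)\le\tow(2k+\log^*q)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:game}}

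We use the classical bound on the chromatic number of shift graphs. Its short proof is recalled in Appendix~\ref{app:shift}.

\begin{fact}[\cite{EH68,L92}]\label{fact:shift}
Let $r\ge1$ and $n>\exp^{(r-1)}(q)$. For every coloring of the increasing $r$-tuples from $[n]$ with $q$ colors, there are $y_1<\dots<y_{r+1}$ such that $(y_1,\dots,y_r)$ and $(y_2,\dots,y_{r+1})$ have the same color.
\end{fact}

Fix the coloring $\chi$. Figure~\ref{fig:game} defines a game $\Gamma(x,c)$ for each increasing tuple $x=(x_{-k},\dots,x_k)$ from $[n]$ and each color $c\in[q]$.

\begin{figure}[H]
\begin{framed}
\noindent\textbf{Moves.} In each round $j=1,\dots,n$:
\begin{enumerate}
\item Spoiler chooses a set $A_j\subseteq[n]$ with $|A_j|\le q^{j-1}$.
\item Builder chooses a set $B_j$ with $A_j\subseteq B_j\subseteq[n]$ and $|B_j|\le q^j$.
\end{enumerate}
\textbf{Outcome.} Set $B_{n+1}=[n]$. The outcome is the function
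\[ d(z)=\begin{cases}|i|&\text{if }z=x_i,\\ k+\min\{j:z\in B_j\}&\text{if $z$ is not an entry of }x.\end{cases} \]
Builder wins if $\chi(d)=c$, and Spoiler wins otherwise.
\end{framed}
\caption{The game $\Gamma(x,c)$.}\label{fig:game}
\end{figure}

Since $|B_{n+1}|=n\le q^{n+1}$, the outcome always lies in $\calD(n,k,q)$. Its root is $x_0$, and it depends only on $x$ and on Builder's moves. The game is finite and has perfect information, so one of the players has a winning strategy.

\begin{claim}\label{cl:merge}
For every tuple $x$ there is a color $c$ such that Builder has a winning strategy in $\Gamma(x,c)$.
\end{claim}
\begin{proof}
Suppose Spoiler has a winning strategy in $\Gamma(x,c)$ for every $c\in[q]$. We play as Builder against these $q$ strategies simultaneously. In round $j$ they choose sets $A_j^1,\dots,A_j^q$, and we answer $B_j=A_j^1\cup\dots\cup A_j^q$ in every game. This is legal, because $|B_j|\le q\cdot q^{j-1}$. All $q$ games then have the same outcome $d$. Spoiler wins each of them, so $\chi(d)\ne c$ for every $c\in[q]$, which is impossible.
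\end{proof}

\begin{claim}\label{cl:glue}
Let $x_{-k}<\dots<x_{k+1}$, and let $x=(x_{-k},\dots,x_k)$ and $x'=(x_{-k+1},\dots,x_{k+1})$. If Builder has winning strategies in both $\Gamma(x,c)$ and $\Gamma(x',c)$, then there are adjacent $d,d'$ with $\chi(d)=\chi(d')=c$.
\end{claim}
\begin{proof}
We play as Spoiler against both strategies, and mark the moves of the second game with primes. In the first round we play $A_1=\{x_{k+1}\}$ and $A'_1=\{x_{-k}\}$. In round $j\ge2$ we play
\[ A_j=B'_{j-1}\qquad\text{and}\qquad A'_j=B_{j-1}. \]
These moves are legal, since Spoiler's budget is $1$ in the first round, and in round $j\ge2$ it equals Builder's budget in round $j-1$. Builder wins both games, so the outcomes $d,d'$ both have color $c$. Their roots are $x_0\ne x_1$. We check that $|d(z)-d'(z)|\le1$ for each $z$.
\begin{itemize}
\item If $z=x_i$ with $-k<i\le k$, then $d(z)=|i|$ and $d'(z)=|i-1|$.
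\item If $z=x_{k+1}$, then $d'(z)=k$, and $d(z)=k+1$ because $z\in B_1$. In the same way, $d(x_{-k})=k$ and $d'(x_{-k})=k+1$.
\item Any other $z$ is an entry of neither tuple. We have $B'_j\subseteq B_{j+1}$ and $B_j\subseteq B'_{j+1}$ for all $1\le j\le n$, and $B_{n+1}=B'_{n+1}=[n]$. So the first indices at which $z$ appears in the two sequences differ by at most one.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Using Claim~\ref{cl:merge}, color each increasing $(2k+1)$-tuple $x$ by some $c$ for which Builder wins $\Gamma(x,c)$. By Fact~\ref{fact:shift} with $r=2k+1$, some tuple has the same color as one of its shifts. Now apply Claim~\ref{cl:glue}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:priors}}

With $\nu$ as in~\eqref{eq:nu}, define the finite constants
\[ K=\frac2\theta\cdot\max_{j\ge1}\frac{j}{\nu^{j-1}}\qquad\text{and}\qquad M=2+2\sum_{t\ge1}2^{-8\theta\nu^{t-1}}, \]
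and assume $a_{2k}\ge K\log q$. We call a function $\sigma\colon[N-1]\to\Z_{\ge0}$ \emph{admissible} if $\sigma\ge2d-1$ pointwise for some $d\in\calD(N-1,k,q)$. The next bound does not depend on $N$, $k$ or $q$.

\begin{claim}\label{cl:moment}
Every admissible $\sigma$ satisfies $\sum_{z<N}2^{-\theta a_{\sigma(z)}}\le M$.
\end{claim}
\begin{proof}
Let $\sigma\ge2d-1$. The root of $d$ contributes at most $1$. If $d(z)=t\ge1$, then $a_{\sigma(z)}\ge a_{2t-2}$. For $1\le t\le k$ there are at most two such $z$, and $a_{2t-2}\ge8\nu^{t-1}$ by~\eqref{eq:nu}. For $t=k+j$ with $j\ge1$ there are at most $q^j$ such $z$, and
\[ \theta a_{2t-2}\ge\theta\nu^{j-1}a_{2k}\ge\theta\nu^{j-1}K\log q\ge2j\log q. \]
The depths beyond $k$ therefore contribute at most $\sum_{j\ge1}q^{-j}\le1$.
\end{proof}

Let $\eta>0$ be a small constant to be chosen, with $\delta:=\eta M\le1/2$. For admissible $\sigma$, define
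\[ R_\sigma(z)=\eta\cdot2^{-a_{\sigma(z)}}\quad(z<N),\qquad R_\sigma(N)=1-\sum_{z<N}R_\sigma(z). \]
By Claim~\ref{cl:moment}, $R_\sigma$ is a distribution over $[N]$ with $R_\sigma(N)\ge1-\delta$.

\begin{claim}\label{cl:div}
If $\eta$ is small enough in terms of $\alpha,\beta,\Delta,h,\theta$, then the following holds for all admissible $\sigma,\tau$.
\begin{itemize}
\item[(i)] $H(R_\sigma)\le h$.
\item[(ii)] If $\gamma\in\{\alpha,\beta\}$ and $a_{\tau(z)}\le\varphi_\gamma(a_{\sigma(z)})$ for all $z<N$, then $D_\gamma(R_\sigma\|R_\tau)\le\Delta$.
\end{itemize}
\end{claim}
\begin{proof}
For $z<N$, write $a=a_{\sigma(z)}$ and $b=a_{\tau(z)}$, so that $R_\sigma(z)/R_\tau(z)=2^{b-a}$. At the remaining message, $R_\sigma(N)/R_\tau(N)\le1/(1-\delta)$. Each sum over $z<N$ below is bounded using Claim~\ref{cl:moment}.

For (i), we use $a\le2^{a/2}$ and $\theta\le1/2$. The message $z<N$ contributes $\eta2^{-a}(a+\log\frac1\eta)\le\eta2^{-\theta a}(1+\log\frac1\eta)$ to the entropy. Hence
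\[ H(R_\sigma)\le\delta\Bigl(1+\log\frac1\eta\Bigr)+\log\frac1{1-\delta}. \]
For (ii) there are three cases.
\begin{itemize}
\item If $\gamma=\infty$, then $b\le a$, so $D_\infty(R_\sigma\|R_\tau)\le\log\frac1{1-\delta}$.
\item If $\gamma=1$, the message $z<N$ contributes $\eta2^{-a}(b-a)\le\eta2^{-a/2}\le\eta2^{-\theta a}$. Hence $D_1(R_\sigma\|R_\tau)\le\delta+\log\frac1{1-\delta}$.
\item If $1<\gamma<\infty$, then $(\gamma-1)(b-a)\le(1-\theta)a$, so
\[ \frac{R_\sigma(z)^\gamma}{R_\tau(z)^{\gamma-1}}=\eta2^{-a+(\gamma-1)(b-a)}\le\eta2^{-\theta a}. \]
Hence $D_\gamma(R_\sigma\|R_\tau)\le\frac1{\gamma-1}\log\bigl(\delta+(1-\delta)^{1-\gamma}\bigr)$.
\end{itemize}
Since $\delta=\eta M$, all four bounds tend to $0$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:priors}]
Fix $\eta$ as in Claim~\ref{cl:div}, and let $P_d=R_{2d}$ and $p=\eta2^{-8}$. The function $2d$ is admissible and $a_0=8$, which gives the first item.

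For the second item, let $d,d'$ be adjacent. Then $2d-1\le d+d'\le2d+1$, so $d+d'$ is admissible, and we let $Q=R_{d+d'}$. We apply Claim~\ref{cl:div}(ii) twice.
\begin{itemize}
\item Take $\sigma=2d$ and $\tau=d+d'$. Since $\sigma(z)$ is even and $\tau(z)\le\sigma(z)+1$, we have $a_{\tau(z)}\le a_{\sigma(z)+1}=\varphi_\alpha(a_{\sigma(z)})$. Thus $D_\alpha(P_d\|Q)\le\Delta$.
\item Take $\sigma=d+d'$ and $\tau=2d$. If $\tau(z)\le\sigma(z)$, then $a_{\tau(z)}\le a_{\sigma(z)}\le\varphi_\beta(a_{\sigma(z)})$. Otherwise $\sigma(z)=\tau(z)-1$ is odd, and $a_{\tau(z)}=\varphi_\beta(a_{\sigma(z)})$. Thus $D_\beta(Q\|P_d)\le\Delta$.
\end{itemize}
So $(P_d,Q)$ is close. The definition of $Q$ is symmetric in $d$ and $d'$, so $(P_{d'},Q)$ is close as well.
\end{proof}

\section{Application to Private-Coin Protocols}\label{sec:private}

A protocol also yields a labeling, by the standard rounding argument used to remove private coins (see~\cite[Chapter~3]{KN97}). The number of labels is doubly exponential in the communication, which changes its $\log^*$ by only a constant.

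\begin{lemma}\label{lem:round}
Let $p\in(0,1)$. A private-coin protocol with error $p/3$ which exchanges at most $L$ bits gives a $(p,q)$-labeling with $\log q\le2^L(L+3)$.
\end{lemma}
\begin{proof}
The protocol has at most $2^L$ transcripts. Since the coins of the two parties are independent, the probability that the transcript is $\pi$ and Bob outputs $z$ has the form $f_\pi(P,m)\cdot g_{\pi,z}(Q)$, with both factors in $[0,1]$. Label $(P,m)$ by the vector $(f_\pi(P,m))_\pi$, with each entry rounded down to a multiple of $2^{-L-2}$. This uses at most $q=(2^{L+2}+1)^{2^L}$ labels.

Consider pairs $(P,m)$ and $(P',m')$ with entropies at most $h$, with $P(m)=P'(m')=p$ and $m\ne m'$, and suppose $(P,Q)$ and $(P',Q)$ are both close. Conditioned on a message of probability $p$, the protocol errs with probability at most $1/3$. So Bob, holding $Q$, outputs $m$ with probability at least $2/3$ when Alice holds $(P,m)$, and with probability at most $1/3$ when she holds $(P',m')$. If the two labels were equal, these probabilities would differ by at most
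\[ \sum_\pi|f_\pi(P,m)-f_\pi(P',m')|\cdot g_{\pi,m}(Q)\le2^L\cdot2^{-L-2}=\frac14, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
Take $p$ from Lemma~\ref{lem:main} with $\theta=1/2$, and let $\eps_0=p/3$. Lemma~\ref{lem:round} gives a $(p,q)$-labeling with $\log\log q=O(L+1)$ and $\log^*q\le\log^*L+O(1)$. If $e=0$, Corollary~\ref{cor:labels}(ii) gives $\log^*N=O(L+1)$. If $e\ge1$, Corollary~\ref{cor:labels}(i) gives $\log^*L\ge\frac{e}{e+2}\log^*N-O(1)$, which also implies $L=\Omega(\log^*N)$.
\end{proof}

\appendix
\section{Proof of Fact~\ref{fact:shift}}\label{app:shift}

Call a coloring of the increasing $r$-tuples from $[n]$ \emph{proper} if $(y_1,\dots,y_r)$ and $(y_2,\dots,y_{r+1})$ have different colors whenever $y_1<\dots<y_{r+1}$. We show by induction on $r$ that a proper coloring with $q$ colors forces $n\le\exp^{(r-1)}(q)$.

For $r=1$, a proper coloring is injective, so $n\le q$. For $r\ge2$, give each increasing $(r-1)$-tuple $(y_1,\dots,y_{r-1})$ the set of colors of its extensions $(y_1,\dots,y_{r-1},y)$ with $y>y_{r-1}$. Let $y_1<\dots<y_r$. The color of $(y_1,\dots,y_r)$ belongs to the set given to $(y_1,\dots,y_{r-1})$. By properness, it does not belong to the set given to $(y_2,\dots,y_r)$. These sets therefore form a proper coloring of the $(r-1)$-tuples with $2^q$ colors, and $n\le\exp^{(r-2)}(2^q)=\exp^{(r-1)}(q)$. \qed

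\end{document}
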